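\documentclass{siamltex}
\usepackage{amsmath,amssymb}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\epf}{\hfill$\Box$\medskip}

\title{An unconditionally energy diminishing time-splitting method for the ground state of Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, the energy diminishing property of the time-splitting normalized gradient flow, proved by Bao and Du in the linear case, is extended to the Gross-Pitaevskii equation. We insert one scalar rescaling before the nonlinear substep of Strang splitting. The resulting method diminishes a fixed modified energy $E_k$ and converges for every time step $k$, every interaction coefficient $\beta$ of either sign and all complex initial data, with or without rotation. It uses neither stabilization nor truncation. For finite differences with $\beta\ge0$ and no rotation, positive data converge to the minimizer of $E_k$ at an explicit exponential rate. On $N$ grid points, the error in $E_k$ after $n$ steps from the constant vector is at most $\ln N/(2nk)$, whatever the potential and $\beta$ are. In that case $\min E_k$ is also a lower bound for the ground state energy. Finally, under a spectral gap condition, the minimizers are second-order accurate in $k$ for both finite difference and sine-spectral discretizations, with no coupling between $k$ and the mesh size.
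\end{abstract}

\section{Introduction}

A dilute Bose gas near zero temperature is modeled by the Gross-Pitaevskii equation (GPE), and most simulations of a Bose-Einstein condensate (BEC) begin by computing its ground state. Many algorithms are available, including Sobolev gradient methods, nonlinear eigenvalue iterations and Newton-type methods; see the surveys \cite{BC,HJ}. Time splitting in imaginary time is among the simplest, since it needs only fast transforms and pointwise operations. It is still being developed \cite{BBR,TT}, but its theory is much less complete than that of the other methods.

We consider the minimization of
\begin{equation}\label{E0}
\int_\Omega\Big[\frac12|\nabla\phi|^2+V({\bf x})|\phi|^2+\frac\beta2|\phi|^4\Big]d{\bf x}
\qquad\hbox{subject to}\qquad\int_\Omega|\phi|^2d{\bf x}=1,
\end{equation}
where $\Omega\subset{\mathbb R}^d$ is a box, $\phi=0$ on $\partial\Omega$, and $V$ is a real potential. The energy decreases along the normalized gradient flow
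\begin{equation}\label{ngf}
\phi_t=\frac12\Delta\phi-V\phi-\beta|\phi|^2\phi+\mu_\phi(t)\phi ,
\end{equation}
in which the multiplier $\mu_\phi$ keeps the mass equal to one. Bao and Du \cite{BD} studied two discretizations with time step $k$: a backward Euler finite difference scheme (BEFD) and a time-splitting sine-spectral scheme (TSSP). For $\beta=0$ they proved that both are energy diminishing for all $k$. For $\beta>0$ they obtained, for BEFD, an inequality for a functional that changes from step to step. For TSSP they only observed numerically that the energy decreases when $k<1/\beta$.

Later results concern other schemes, and they restrict the step or add stabilization. Faou and J\'ez\'equel \cite{FJ} proved local convergence of a semi-implicit scheme in 1d. Global convergence for sufficiently small steps was proved by Henning and Peterseim \cite{HP} for a Sobolev gradient method, and by Feng, Tang and Wang \cite{FTW} for the backward Euler scheme; see also \cite{FLT}. These methods solve a variable-coefficient elliptic problem at each step. Li, Zheng and Zhang \cite{LZZ} obtained global convergence to the ground state for a Davis-Yin splitting that inverts only a shifted Laplacian. Their step threshold is of order $h$ in the mesh size and of order $1/\beta$ in the interaction.

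The closest work is that of Guo, Cai and Wang \cite{GCW}. Their explicit schemes dissipate relaxed energies of first and second order. They require a truncation of the nonlinearity at a level $M$ and a stabilization constant at least $\|V\|_\infty+3\beta M^2$, and the analysis of the minimizers of the second-order energy is left open. The first-order scheme of \cite{GWW} needs a stabilization constant that depends on the maximum norm of the numerical solution. For Strang splitting of the GPE itself we know of no energy law when $\beta\ne0$. There is also a loss of accuracy: normalizing only at the end of a step causes an $O(k)$ error in the limit \cite{LC}, and higher-order imaginary-time schemes need special care at intermediate stages \cite{CK}.

Our aim is to remove both difficulties with one scalar rescaling. We prove the following.
\begin{itemize}
\item The rescaled splitting diminishes a fixed energy $E_k$, and the whole sequence converges. There is no condition on $k$, $\beta$, $V$, the mesh or the initial data (Theorems \ref{thE} and \ref{thC}).
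\item For finite differences and $\beta\ge0$, positive data converge to the minimizer of $E_k$ at explicit global rates, for every $k$. The minimum of $E_k$ never exceeds the discrete ground state energy (Theorem \ref{thP}).
\item Under a spectral gap condition, the minimizers and the minimum of $E_k$ have error $O(k^2)$, with no relation between $k$ and $h$ (Theorem \ref{thA}).
\end{itemize}
The decreasing quantity is a modified energy. This is unavoidable for a method whose limit depends on $k$, as one sees by starting it at the ground state.

Several tools come from earlier work. Li, Quan and Xu \cite{LQX} used convexity of the nonlinear substep to obtain a modified energy for Strang splitting of the Allen-Cahn equation, which has no constraint. Related arguments appear in threshold dynamics \cite{EO} and in the generalized power method \cite{JNRS}. We also use the \L ojasiewicz argument of \cite{AMA}, a telescoping relative entropy as in \cite{Ar}, and Hilbert's projective metric \cite{LN}. The new ingredients are the rescaling and the max-type energy associated with it.

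Section \ref{s2} defines the method and proves energy diminishing and convergence. Section \ref{s3} treats convergence to the minimizer, section \ref{s4} the accuracy in $k$, and section \ref{s5} contains conclusions.

\section{Normalized gradient flow via splitting}\label{s2}

\subsection{Numerical method}

Take a uniform grid with $N\ge2$ interior points and cell volume $h^d$. For grid functions put
\[
\av{f}=h^d\sum_jf_j,\qquad (f,g)=\av{\bar fg},\qquad \|f\|^2=(f,f),\qquad \Sp=\{f\in{\mathbb C}^N:\|f\|=1\}.
\]
Products and functions of grid functions are taken pointwise, and a grid function also acts as a diagonal matrix.

Let $T$ be a Hermitian matrix. The main examples are the sine-spectral and the second-order finite difference (FD) approximations of $-\frac12\Delta$. Both are positive definite and are diagonalized by the sine transform. A Hermitian approximation of the rotating operator $-\frac12\Delta-\omega L_z$ is also allowed. The discrete form of (\ref{E0}) is
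\[
E(\phi)=(\phi,(T+V)\phi)+\frac\beta2\av{|\phi|^4},\qquad E_g=E(\phi_g)=\min_\Sp E .
\]
For $k>0$ define
\[
B=e^{-kV/2}e^{-kT/2},\qquad w(\xi)=\sqrt{1+2k\beta|\xi|^2}.
\]
We call $\xi$ admissible if $1+2k\beta|\xi_j|^2>0$ for all $j$, which is automatic when $\beta\ge0$. The map $\xi\mapsto\xi/w(\xi)$ is the exact flow of $\xi_t=-\beta|\xi|^2\xi$ over time $k$.

\medskip
{\bf Rescaled time splitting (RTS).} Given $\phi^n\in\Sp$, find $r>0$ such that $\xi=rB\phi^n$ is admissible and
\begin{equation}\label{scal}
\av{\frac{|\xi|^2}{w(\xi)}}=1 .
\end{equation}
Then set
\begin{equation}\label{step}
\eta=\frac{\xi}{w(\xi)},\qquad \phi^{n+1}=\frac{B^*\eta}{\|B^*\eta\|}.
\end{equation}

The function $t\mapsto t/\sqrt{1+2k\beta t}$ vanishes at $0$, has positive derivative for admissible $t\ge0$, and tends to infinity at the right end of the admissible interval. Hence (\ref{scal}) has exactly one root $r=r_\phi$ for every $\phi\neq0$. By the implicit function theorem, this root is real analytic in $\phi$.

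The factor $r$ plays the role of half a step of the multiplier term in (\ref{ngf}). For $\beta=0$ it cancels, and RTS is the usual normalized Strang splitting. For $\beta\ge0$ the left side of (\ref{scal}) is concave in $r^2$, so Newton's method in $r^2$, started at $0$, increases to the root. Each Newton step costs $O(N)$ operations. The normalization in (\ref{step}) can be absorbed into the next $r$, so adjacent kinetic half steps merge. Without rotation, a time step therefore needs one forward and one inverse sine transform, as TSSP does.

\subsection{Energy diminishing}

For admissible $\xi$ let
\[
P(\xi)=\av{\frac{2|\xi|^2}{1+w(\xi)}} .
\]
As a function of $t=|\xi_j|$, each summand has derivative $2t/\sqrt{1+2k\beta t^2}$, which is nonnegative and increasing. Thus $P$ is convex on the convex set of admissible vectors, and its gradient for the inner product ${\rm Re}(\cdot,\cdot)$ is $2\xi/w(\xi)$. We define
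\begin{equation}\label{Ek}
E_k(\phi)=\frac1k\max_{r}\big[\,1+2\ln r-P(rB\phi)\,\big],\qquad\phi\in\Sp,
\end{equation}
where the maximum is over those $r>0$ for which $rB\phi$ is admissible. The derivative of the bracket is $\frac2r\big(1-\av{|\xi|^2/w(\xi)}\big)$ with $\xi=rB\phi$. So the maximum is attained at $r_\phi$.

At this root write $w=w(\xi)$ and $\rho=|\xi|^2/w$. Then $\av\rho=1$ and $w^2-1=2k\beta\rho w$, which give
\begin{equation}\label{Ek2}
E_k(\phi)=\frac2k\ln r_\phi-\frac1k\av{\rho\,\frac{w-1}{w+1}}
=\frac2k\ln r_\phi-\frac\beta2\av{\rho^2\frac{4w}{(1+w)^2}} .
\end{equation}
On a fixed grid, as $k\to0$,
\[
r_\phi^{-2}=\av{|B\phi|^2/w}=1-k\big[(\phi,(T+V)\phi)+\beta\av{|\phi|^4}\big]+O(k^2).
\]
Hence $\frac2k\ln r_\phi$ tends to the chemical potential of $\phi$, and $E_k(\phi)\to E(\phi)$. We write $E_k^*=\min_\Sp E_k$.

\begin{theorem}\label{thE}
Suppose $T$ is Hermitian, $V$ is real, $\beta\in{\mathbb R}$, $k>0$ and $\phi^0\in\Sp$. Then the RTS iterates satisfy $s_n:=(\phi^n,\phi^{n+1})\in(0,1]$ and
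\begin{equation}\label{law}
E_k(\phi^{n+1})\le E_k(\phi^n)+\frac2k\ln s_n\le E_k(\phi^n)-\frac1k\|\phi^{n+1}-\phi^n\|^2,\qquad n\ge0.
\end{equation}
\end{theorem}

\pf Write $\phi=\phi^n$, $\phi^+=\phi^{n+1}$ and $s=s_n$. By (\ref{scal}) and (\ref{step}),
\begin{equation}\label{rs}
1=(\xi,\eta)=r(\phi,B^*\eta)=rs\,\|B^*\eta\| .
\end{equation}
So $s$ is real and positive, and $s\le1$ by the Cauchy-Schwarz inequality. Let $r'B\phi^+$ be admissible and put $t=r'/(rs)$. Convexity of $P$ and (\ref{rs}) give
\[
P(r'B\phi^+)\ge P(\xi)+2\,{\rm Re}\,(\eta,r'B\phi^+-\xi)=P(\xi)+2t-2 .
\]
Therefore
\begin{align*}
1+2\ln r'-P(r'B\phi^+)&\le\big[1+2\ln r-P(\xi)\big]+2\ln s+2(\ln t-t+1)\\
&\le kE_k(\phi)+2\ln s .
\end{align*}
Maximizing over $r'$ proves the first inequality in (\ref{law}). The second follows from $2\ln s\le-2(1-s)=-\|\phi^+-\phi\|^2$. \epf

\begin{theorem}\label{thC}
Under the assumptions of Theorem \ref{thE}, the fixed points of RTS are exactly the critical points of $E_k$ on $\Sp$. Moreover $\sum_n\|\phi^{n+1}-\phi^n\|<\infty$, and $\phi^n$ converges to a fixed point.
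\end{theorem}

\pf The function
\[
F(\phi)=E_k(\phi/\|\phi\|)=\frac1k\big[1+2\ln(r_\phi\|\phi\|)-P(r_\phi B\phi)\big]
\]
is real analytic for $\phi\neq0$. The bracket is stationary with respect to $r$ at $r_\phi$. So for $\phi\in\Sp$, (\ref{rs}) gives
\[
\nabla F(\phi)=\frac2k(\phi-rB^*\eta)=\frac2k\Big(\phi-\frac{\phi^+}s\Big),\qquad\|\nabla F(\phi)\|=\frac2k\tan\theta,
\]
where $\theta=\arccos s$. This proves the first assertion.

Put $F_n=F(\phi^n)$ and $\theta_n=\arccos s_n$. Since $-2\ln\cos\theta\ge\theta^2$, (\ref{law}) gives $F_n-F_{n+1}\ge\theta_n^2/k$. As $F$ is bounded on $\Sp$, the values $F_n$ decrease to a limit $F_\infty$ and $\theta_n\to0$. If $F_n=F_\infty$ for some $n$, the sequence is constant from then on. Assume this does not happen.

The \L ojasiewicz inequality (see \cite{AMA}) states that a real analytic $F$ satisfies $|F-F(x)|^{1-\alpha}\le C\|\nabla F\|$ near any given point $x$, for some $\alpha\in(0,1)$ and $C>0$. By compactness, one pair $\alpha,C$ serves for a neighborhood of $\{F=F_\infty\}\cap\Sp$. This neighborhood contains $\phi^n$ for all large $n$. For such $n$ we get $(F_n-F_\infty)^{1-\alpha}\le C'\theta_n$, and hence
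\[
(F_n-F_\infty)^\alpha-(F_{n+1}-F_\infty)^\alpha\ge\alpha(F_n-F_\infty)^{\alpha-1}(F_n-F_{n+1})\ge\frac{\alpha}{C'k}\,\theta_n .
\]
Thus $\sum\theta_n<\infty$. Since $\|\phi^{n+1}-\phi^n\|\le\theta_n$, the sequence converges. Its limit is a fixed point by continuity. \epf

\begin{remark}\rm
The two proofs use no property of $B$ except invertibility. For a rotating BEC, $e^{-kT/2}$ may therefore be replaced by an alternating direction product of exponentials. The proofs also allow $\beta$ to vary over the grid. If $\beta$ is replaced by $\beta\sinh(kV)/(kV)$, the three middle substeps combine into
\[
u\mapsto e^{-kV}u\,\Big(1+\beta\,\frac{1-e^{-2kV}}{V}\,|u|^2\Big)^{-1/2},
\]
with the limiting values used where $V=0$. This is the exact flow of $u_t=-(V+\beta|u|^2)u$ used in the TSSP of \cite{BD}. So both theorems also hold with the substeps of that scheme, taken in the order kinetic, potential, kinetic.
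\end{remark}

\begin{remark}\label{plain}\rm
Let $\beta\ge0$ and omit the rescaling, so that $r=1$ in every step. Convexity then gives
\[
P(B\phi^+)-P(B\phi)\ge2\,{\rm Re}\,(B^*\eta,\phi^+-\phi)=\|B^*\eta\|\,\|\phi^+-\phi\|^2 .
\]
Thus the plain normalized splitting diminishes $(1-P(B\phi))/k$ for every $k$. However, its fixed points have a first-order bias. If $\phi=e^{k\mu}B^*\eta$ is one of them, then $\phi$ is a fixed point of RTS with $\beta$ replaced by $\beta e^{-k\mu}$, as one checks by taking $r=e^{k\mu/2}$ in (\ref{scal}).
\end{remark}

\begin{remark}\label{even}\rm
Let $\phi$ be a fixed point of RTS, so that $\phi=r^2B^*w^{-1}B\phi$. Put $u=\xi/\sqrt w\in\Sp$ and $\mu=\frac2k\ln r$. From $w-1/w=2k\beta|u|^2$ we obtain
\[
e^{-kT}e^{-kA_k/2}u=e^{kA_k/2}u,\qquad A_k=V+\frac1k\,{\rm arsinh}(k\beta|u|^2)-\mu .
\]
Equivalently,
\[
\frac2k\Big[\tanh\frac{kT}2\,\cosh\frac{kA_k}2+\sinh\frac{kA_k}2\Big]u=0 .
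\]
The left side is even in $k$ and equals $(T+V+\beta|u|^2-\mu)u+O(k^2)$ on a fixed grid. So the stationary equation of RTS is second-order consistent with the GPE, also with rotation and for $\beta<0$.
\end{remark}

\section{Convergence to the minimizer}\label{s3}

From now on $\beta\ge0$. For $\psi\in\Sp$ put
\[
\xi_\psi=r_\psi B\psi,\qquad w_\psi=w(\xi_\psi),\qquad S_\psi=B^*w_\psi^{-1}B .
\]
The matrix $S_\psi$ is Hermitian and positive definite, and $(\psi,S_\psi\psi)=r_\psi^{-2}$ by (\ref{scal}). One step of RTS reads $\phi^+=S_\phi\phi/\|S_\phi\phi\|$. We first compare $E_k$ with the Rayleigh quotient of $S_\psi$.

\begin{lemma}\label{cmp}
Suppose $\beta\ge0$ and $\phi,\psi\in\Sp$. Then
\begin{equation}\label{cmpe}
E_k(\phi)-E_k(\psi)\ge\frac1k\ln\frac{(\psi,S_\psi\psi)}{(\phi,S_\psi\phi)} .
\end{equation}
In particular, a fixed point $\psi$ that belongs to the largest eigenvalue of $S_\psi$ is a global minimizer of $E_k$.
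\end{lemma}

\pf The function $t\mapsto2t/(1+\sqrt{1+2k\beta t})$ is concave, with derivative $(1+2k\beta t)^{-1/2}$. Hence, for any $r'>0$,
\[
P(r'B\phi)\le P(\xi_\psi)+\av{\frac{r'^2|B\phi|^2-|\xi_\psi|^2}{w_\psi}}=P(\xi_\psi)+r'^2(\phi,S_\psi\phi)-1 .
\]
Use $r'=(\phi,S_\psi\phi)^{-1/2}$ as a trial value in (\ref{Ek}). This gives
\[
kE_k(\phi)\ge1-\ln(\phi,S_\psi\phi)-P(\xi_\psi)=kE_k(\psi)-2\ln r_\psi-\ln(\phi,S_\psi\phi),
\]
which is (\ref{cmpe}). \epf

For the FD discretization without rotation, $-T$ is irreducible and has nonnegative off-diagonal entries. So every entry of $B$ is positive, for all $k$ and $h$.

\begin{theorem}\label{thP}
Suppose $\beta\ge0$, $k>0$, and all entries of $B$ are positive.

(i). RTS has exactly one nonnegative fixed point $\phi_*\in\Sp$. It is positive, and the minimizers of $E_k$ are the vectors $e^{i\alpha}\phi_*$, $\alpha\in{\mathbb R}$.

(ii). For positive $\phi\in\Sp$ let $D(\phi)=\av{\phi_*^2\ln(\phi_*^2/\phi^2)}$. If $\phi^0>0$, then
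\begin{equation}\label{ent}
D(\phi^{n+1})+k\big[E_k(\phi^n)+E_k(\phi^{n+1})-2E_k^*\big]\le D(\phi^n),
\end{equation}
and consequently
\begin{equation}\label{sub}
0\le E_k(\phi^n)-E_k^*\le\frac{D(\phi^0)}{2nk},\qquad n\ge1.
\end{equation}

(iii). Let $\kappa<1$ be the ratio of the second largest to the largest eigenvalue of $S_{\phi_*}$. For $\phi^0>0$ let $\ell_0=\ln\big[\max(\phi^0/\phi_*)/\min(\phi^0/\phi_*)\big]$. Then
\begin{equation}\label{expo}
\|\phi^n-\phi_*\|^2\le D(\phi^n)\le D(\phi^0)\exp\Big(-\frac{(1-\kappa)\,n}{2(1+\ell_0)}\Big).
\end{equation}

(iv). $E_k^*\le E_g$.
\end{theorem}

\pf (i). The iteration preserves nonnegativity, so Theorem \ref{thC} yields a nonnegative fixed point $\phi_*$. The matrix $S_{\phi_*}$ has positive entries. By the Perron-Frobenius theorem, its nonnegative eigenvector $\phi_*$ is positive and belongs to the largest eigenvalue, which is simple. For $\phi\in\Sp$ and $m=|(\phi,\phi_*)|$, Lemma \ref{cmp} gives
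\begin{equation}\label{gap}
k\big[E_k(\phi)-E_k(\phi_*)\big]\ge-\ln\big(m^2+\kappa(1-m^2)\big)\ge(1-\kappa)(1-m^2).
\end{equation}
This identifies the minimizers. The same argument applies to any nonnegative fixed point, so there is only one.

(ii). Let $M$ be a matrix with positive entries and let $a,b,x$ be positive vectors. Each ratio $(Mx)_j/(Ma)_j$ is a convex combination of the ratios $x_l/a_l$, with weights $M_{jl}a_l/(Ma)_j$. Jensen's inequality therefore gives
\begin{equation}\label{jen}
\av{b\,(Ma)\ln\frac{Mx}{Ma}}\ge\av{a\,(M^*b)\ln\frac xa}.
\end{equation}
Consider a step from $\phi>0$ to $\phi^+$, and mark the quantities belonging to $\phi_*$ by a star. By (\ref{rs}),
\[
B^*\eta=\frac{\phi^+}{rs},\qquad B^*\eta_*=\frac{\phi_*}{r_*},\qquad \rho_*=r_*\eta_*\,B\phi_* .
\]
Apply (\ref{jen}) with $(M,a,b,x)=(B,\phi_*,r_*\eta_*,\phi)$ and then with $(B^*,\eta_*,r_*\phi_*,\eta)$. We obtain
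\[
\av{\rho_*\ln\frac{B\phi}{B\phi_*}}\ge-\frac12D(\phi),\qquad
-\frac12D(\phi^+)-\ln\frac{rs}{r_*}\ge\av{\rho_*\ln\frac\eta{\eta_*}} .
\]
Put $y=\ln w$. Since $\eta/\eta_*=(r/r_*)(B\phi/B\phi_*)e^{y_*-y}$ and $\av{\rho_*}=1$, the two inequalities combine to
\begin{equation}\label{two}
\frac12\big[D(\phi)-D(\phi^+)\big]\ge2\ln\frac r{r_*}-\av{\rho_*(y-y_*)}+\ln s .
\end{equation}
If $\beta>0$, then $k\beta\rho=\sinh y$, and (\ref{Ek2}) becomes
\begin{equation}\label{cosh}
kE_k(\phi)=2\ln r-\frac{\av{\cosh y-1}}{k\beta}.
\end{equation}
By convexity, $\cosh y-\cosh y_*\ge k\beta\rho_*(y-y_*)$. Hence
\[
k\big[E_k(\phi)-E_k^*\big]\le2\ln\frac r{r_*}-\av{\rho_*(y-y_*)} .
\]
This also holds for $\beta=0$, where $y=y_*=0$. Insert it into (\ref{two}), and use $2\ln s\ge k[E_k(\phi^+)-E_k(\phi)]$ from (\ref{law}). This proves (\ref{ent}).

With $f=\phi/\phi_*$ we have $\av{\phi_*^2f^2}=\av{\phi_*^2}$, and so
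\begin{equation}\label{Df}
D(\phi)=\av{\phi_*^2\big[(f-1)^2+2(f-1-\ln f)\big]}\ge\|\phi-\phi_*\|^2\ge0 .
\end{equation}
Summing (\ref{ent}) and using the monotonicity of $E_k(\phi^n)$ gives (\ref{sub}).

(iii). For a positive vector $f$ let $\ell(f)=\ln(\max f/\min f)$. Scalar factors do not change $\ell$, and taking convex combinations of entries does not increase it. Hence
\[
\ell(\xi/\xi_*)\le\ell(\phi/\phi_*),\qquad\ell(\phi^+/\phi_*)\le\ell(\eta/\eta_*).
\]
Both $\xi$ and $\xi_*$ satisfy (\ref{scal}), whose left side is strictly increasing in each entry. Thus $\min(\xi/\xi_*)\le1\le\max(\xi/\xi_*)$. Since $t/w(t)$ is increasing and $1/w(t)$ is nonincreasing, each entry of $\eta/\eta_*$ lies between $1$ and the corresponding entry of $\xi/\xi_*$. It follows that $\ell(\eta/\eta_*)\le\ell(\xi/\xi_*)$, and by induction $\ell(\phi^n/\phi_*)\le\ell_0$.

Let $f=\phi^n/\phi_*$. Both vectors lie in $\Sp$, so $\max f\ge1$, and therefore $f\ge e^{-\ell_0}$. Taylor's formula gives
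\[
f-1-\ln f=(f-1)^2\int_0^1\frac{t\,dt}{(t+(1-t)f)^2}.
\]
Because $t+(1-t)f\ge\max(t,e^{-\ell_0})$, the integral is at most $\frac12+\ell_0$. With $m=(\phi^n,\phi_*)\in(0,1]$, (\ref{Df}) now yields
\[
D(\phi^n)\le2(1+\ell_0)\|\phi^n-\phi_*\|^2=4(1+\ell_0)(1-m)\le4(1+\ell_0)(1-m^2).
\]
By (\ref{gap}), $k[E_k(\phi^n)-E_k^*]\ge qD(\phi^n)$ with $q=(1-\kappa)/(4(1+\ell_0))$. Then (\ref{ent}) gives
\[
D(\phi^{n+1})\le\frac{1-q}{1+q}\,D(\phi^n)\le e^{-2q}D(\phi^n),
\]
which proves (\ref{expo}).

(iv). We use Segal's inequality $\|e^{X+Z}\|\le\|e^{X/2}e^Ze^{X/2}\|$, valid for Hermitian matrices $X,Z$ in the operator norm \cite[Chap.~IX]{Bh}. With $Y=y_*/k$,
\[
r_*^{-2}=\|S_{\phi_*}\|=\|e^{-kT/2}e^{-k(V+Y)}e^{-kT/2}\|\ge\|e^{-k(T+V+Y)}\| .
\]
Hence $\frac2k\ln r_*\le(\phi_g,(T+V+Y)\phi_g)$. If $\beta=0$, then $Y=0$ and this is the claim. If $\beta>0$, then (\ref{cosh}) and $\cosh y-1\ge y^2/2$ give
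\[
E_k^*\le(\phi_g,(T+V)\phi_g)+\av{Y|\phi_g|^2-\frac{Y^2}{2\beta}}\le E(\phi_g).
\]
\epf

\begin{remark}\label{logN}\rm
If $\phi^0\in\Sp$ is only nonnegative, then $\phi^1>0$ and the estimates apply from the first step on. For the constant vector $\phi^0=(Nh^d)^{-1/2}$, the bound $h^d\phi_*^2\le1$ gives $D(\phi^0)\le\ln N$. Thus, for every $k>0$, $\beta\ge0$ and $V$,
\[
E_k(\phi^n)-E_k^*\le\frac{\ln N}{2nk},\qquad
E_k(\phi^n)-\frac{\ln N}{2nk}\le E_g\le E(\phi^n).
\]
No spectral gap enters, and the second formula is a computable enclosure of $E_g$.
\end{remark}

\section{Accuracy in the time step}\label{s4}

In this section $B$ need not have positive entries, so the sine-spectral discretization is included. Write $v=\phi_g$, let $\mu$ be its chemical potential, and put $A=V+\beta|v|^2-\mu$. Then
\[
Tv=-Av,\qquad E_g=\mu-\frac\beta2\av{|v|^4}.
\]
We assume that, for some $\Lambda\ge1$ and $\delta=1/\Lambda$,
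\begin{gather}
(g,(T+A)g)\ge\delta\|g\|^2\quad\hbox{whenever }(v,g)=0,\label{H1}\\
\beta,\ \|V\|_\infty,\ Nh^d,\ \|(I+T)^2v\|\le\Lambda,\qquad\|f\|_\infty\le\Lambda\|(I+T)f\|\quad\hbox{for all }f.\label{H2}
\end{gather}

Condition (\ref{H1}) says that the ground state is the lowest eigenvector of its own Hamiltonian, with gap at least $\delta$. For FD such a gap always exists, by the Perron-Frobenius theorem. The last condition in (\ref{H2}) is the discrete embedding $H^2\subset L^\infty$. For $d\le3$ it holds uniformly in $h$ for both discretizations, by the Cauchy-Schwarz inequality in the sine basis. Since $T^2v=-T(Av)$, the bound on $v$ involves only a discrete $H^2$ norm of $Av$.

\begin{theorem}\label{thA}
Suppose $T$ is positive semidefinite, $V\ge0$, $\beta\ge0$, and (\ref{H1})-(\ref{H2}) hold. There are $k_0,C>0$, depending only on $\Lambda$, such that for $0<k\le k_0$ and all $\phi\in\Sp$,
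\begin{equation}\label{acc}
|E_k^*-E_g|\le Ck^2,\qquad
\min_{\alpha\in{\mathbb R}}\|\phi-e^{i\alpha}\phi_g\|^2\le C\big(k^4+E_k(\phi)-E_k^*\big).
\end{equation}
In particular, every minimizer of $E_k$ is within $O(k^2)$ of $\phi_g$, up to a phase.
\end{theorem}

\pf All constants depend only on $\Lambda$, and $k\le1$ is taken small. By (\ref{H2}), $\|v\|_\infty$, $\mu$ and $\|A\|_\infty$ are bounded. We write $R_j$ for any grid function with
\[
\|R_j\|\le Ck^j,\qquad\|R_j\|_\infty\le Ck^{j-1}.
\]
A function that is pointwise $O(k^j)$ is of this type, because $Nh^d\le\Lambda$. The plan is to construct $\psi\in\Sp$ that is an eigenvector of $S_\psi$ up to $O(k^3)$, and then to apply Lemma \ref{cmp}.

{\it Step 1. The comparison vector.} Let $Z=kT/2$, and define by functional calculus
\[
\psi^\circ=\frac Z{\sinh Z}\,v,\qquad\psi=\frac{\psi^\circ}{\|\psi^\circ\|},\qquad
\chi_\pm=e^{\pm Z}\psi^\circ,\qquad\zeta=(Z\coth Z-I)v .
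\]
Since $xe^{\pm x}/\sinh x=x\coth x\pm x$ and $Zv=-\frac k2Av$, we have exactly
\begin{equation}\label{chi}
\chi_\pm=v\mp\frac k2Av+\zeta .
\end{equation}
For $x\ge0$,
\[
0\le1-\frac x{\sinh x}\le\frac{x^2}6,\qquad0\le x\coth x-1\le\min\Big(\frac{x^2}3,x\Big).
\]
With (\ref{H2}) these give $\|\psi-v\|\le Ck^2$, $\|\zeta\|\le Ck^2$ and $\|(I+T)\zeta\|\le Ck$. Hence $\zeta=R_2$.

{\it Step 2. The matrix $S_\psi$.} Let $\xi^\circ=e^{k\mu/2}B\psi^\circ=e^{k(\mu-V)/2}\chi_-$. By (\ref{chi}),
\[
\xi^\circ=\Big(1+\frac{k\beta}2|v|^2\Big)v+R_2,\qquad\frac{|\xi^\circ|^2}{w(\xi^\circ)}=|v|^2+R_2 .
\]
So $\av{|\xi^\circ|^2/w(\xi^\circ)}=1+O(k^2)$. Now $\xi_\psi=t\xi^\circ$ for some $t>0$. Replacing $\xi$ by $t\xi$ multiplies the left side of (\ref{scal}) by a factor between $t$ and $t^2$. Therefore $t=1+O(k^2)$, and
\[
\rho_\psi:=\frac{|\xi_\psi|^2}{w_\psi}=|v|^2+R_2,\qquad\ln w_\psi={\rm arsinh}(k\beta\rho_\psi)=k\beta|v|^2+R_3 .
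\]
It follows that
\begin{equation}\label{Spsi}
e^{k\mu}S_\psi=e^{-Z}\,e^{-kA}(1+R_3)\,e^{-Z}.
\end{equation}

{\it Step 3. The residual.} By (\ref{chi}),
\[
e^{-kA}\chi_--\chi_+=\Big[e^{-kA}\Big(1+\frac k2A\Big)-\Big(1-\frac k2A\Big)\Big]v+(e^{-kA}-1)\zeta=R_3 .
\]
Since $\|\chi_-\|_\infty\le C$, (\ref{Spsi}) gives $e^{k\mu}S_\psi\psi^\circ-\psi^\circ=e^{-Z}R_3$. As $\|e^{-Z}\|\le1$, the number $\sigma=(\psi,S_\psi\psi)=r_\psi^{-2}$ satisfies
\begin{equation}\label{res}
\sigma=e^{-k\mu}+O(k^3),\qquad\|(S_\psi-\sigma)\psi\|\le Ck^3 .
\end{equation}
We also have $4w_\psi/(1+w_\psi)^2=1+O(k^2)$ pointwise. So (\ref{Ek2}) yields
\begin{equation}\label{Epsi}
E_k(\psi)=\mu-\frac\beta2\av{|v|^4}+O(k^2)=E_g+O(k^2).
\end{equation}

{\it Step 4. The gap.} Let $\sigma_1\ge\sigma_2$ be the two largest eigenvalues of $S_\psi$. Consider the vectors $f$ for which $g=e^{-Z}f$ is orthogonal to $v$. They form a subspace of codimension one. For such $f$,
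\[
\|f\|^2=(g,e^{kT}g)\ge\|g\|^2+k(g,Tg),
\]
while (\ref{Spsi}) gives
\[
e^{k(\mu+\delta/2)}(f,S_\psi f)\le\|g\|^2-k\Big(g,\Big(A-\frac\delta2\Big)g\Big)+Ck^2\|g\|^2 .
\]
By (\ref{H1}), the first quantity exceeds the second by at least $(k\delta/2-Ck^2)\|g\|^2\ge0$. The min-max principle gives $\sigma_2\le e^{-k(\mu+\delta/2)}$. With (\ref{res}) we get $\sigma-\sigma_2\ge ck$ for some $c>0$.

{\it Step 5. Conclusion.} The matrix $(S_\psi-\sigma_1)(S_\psi-\sigma_2)$ is positive semidefinite. Testing it with $\psi$ gives Temple's inequality
\[
(\sigma_1-\sigma)(\sigma-\sigma_2)\le\|(S_\psi-\sigma)\psi\|^2 .
\]
Hence $0\le\sigma_1-\sigma\le Ck^5$. Lemma \ref{cmp} now yields
\[
E_k(\psi)\ge E_k^*\ge E_k(\psi)-\frac1k\ln\frac{\sigma_1}\sigma\ge E_k(\psi)-Ck^4 .
\]
Together with (\ref{Epsi}), this proves the first estimate in (\ref{acc}).

Let $\phi\in\Sp$ and $\tau=E_k(\phi)-E_k^*$. Then $E_k(\phi)-E_k(\psi)\le\tau$. By Lemma \ref{cmp} and $\sigma\le1$, we have $(\phi,S_\psi\phi)\ge\sigma e^{-k\tau}\ge\sigma-k\tau$. If $u_1\in\Sp$ is an eigenvector for $\sigma_1$, then
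\[
ck\big(1-|(\phi,u_1)|^2\big)\le\sigma_1-(\phi,S_\psi\phi)\le Ck^5+k\tau .
\]
In the same way, $ck(1-|(\psi,u_1)|^2)\le\sigma_1-\sigma\le Ck^5$. For unit vectors $a,b$ one has $\min_\alpha\|a-e^{i\alpha}b\|^2\le2(1-|(a,b)|^2)$. The triangle inequality and $\|\psi-v\|\le Ck^2$ then give the second estimate in (\ref{acc}). \epf

Combining Theorems \ref{thP} and \ref{thA} with Remark \ref{logN} bounds the total error of the iteration.

\begin{corollary}
Suppose $T$ is the FD matrix, $\phi_g>0$ is the discrete ground state, and the assumptions of Theorem \ref{thA} hold. Let $k\le k_0$ and let $\phi^0\in\Sp$ be the positive constant vector. Then
\[
\|\phi^n-\phi_g\|^2\le C\Big(k^4+\frac{\ln N}{nk}\Big),\qquad\|\phi_*-\phi_g\|\le Ck^2,\qquad0\le E_g-E_k^*\le Ck^2,
\]
where $C$ depends only on $\Lambda$.
\end{corollary}

\section{Conclusions}\label{s5}

With one scalar rescaling, Strang splitting of the normalized gradient flow has an exact energy law for the nonlinear problem. The method converges for every time step, interaction coefficient and initial vector, with or without rotation. For finite differences and repulsive interaction we obtained explicit global rates and a lower bound for the ground state energy. We also proved that the minimizers of the modified energy are second-order accurate, with constants that depend on the grid only through (\ref{H1})-(\ref{H2}).

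The results have three limitations. First, the sine-spectral propagator need not have positive entries. In that case the limit is a critical point of $E_k$, and Lemma \ref{cmp} gives only a sufficient test for its minimality. Second, Theorem \ref{thA} needs the gap condition (\ref{H1}), which may fail for rotating states with vortices; for those we have shown only second-order consistency (Remark \ref{even}). Third, we have not proved an energy law for the ordering used in \cite{BD}, where the normalization falls between two nonlinear half steps. No numerical experiments are reported here.

\end{document}
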